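\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Shrinking targets for shifted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the values of a fixed real form on a generic translate of the integer lattice. For every nonsingular indefinite form of degree $k\geq2$ in $n\geq 3$ variables we prove a zero-one law, and for $n>k$ we obtain the optimal approximation exponent $n-k$. For quadratic forms this gives the exponent $n-2$ in every signature, which was left open by Ghosh, Kelmer and Yu. We also show that, for almost all shifts, any $n>k+5\sqrt k$ variables suffice in Waring's problem with shifts.
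\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a real form of degree $k\geq 2$ in $n\geq 3$ variables. This paper concerns the values of $F$ on a shifted lattice $\Z^n+\alpha$, where the form is fixed and only the shift is generic. We ask how far out in the lattice one must go before $F$ takes a value in a given small interval. It turns out that the answer depends only on $n$ and $k$, and not on the arithmetic of the coefficients. As applications we obtain the optimal effective form of the inhomogeneous Oppenheim conjecture for fixed forms and generic shifts, and an asymptotically optimal number of variables in Waring's problem with generic shifts.

\subsection{The shrinking target problem}
We call $F$ \emph{nonsingular} if $\nabla F$ does not vanish on $\C^n\setminus\{0\}$, and \emph{indefinite} if $F$ has a zero in $\R^n\setminus\{0\}$. We write $|x|$ for the Euclidean norm, $e(t)=e^{2\pi i t}$, and $\mu$ for the Haar probability measure on $\T^n=\R^n/\Z^n$. The symbols $\ll$ and $\asymp$ have their usual meaning.

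Fix a target $\xi\in \R$ and consider the system
\begin{equation}\label{e:system}
x\in \Z^n+\alpha,\qquad |x|\leq T,\qquad |F(x)-\xi|<T^{-\kappa}.
\end{equation}
The \emph{critical exponent} $\kappa_F(\alpha)$ is the supremum of those $\kappa$ for which \eqref{e:system} is solvable for all sufficiently large $T$. There are about $T^n$ points $x$ to choose from, and their values are spread over an interval of length about $T^k$. When $n>k$ this leads, by a first moment argument (Lemma \ref{l:BC}), to the bound $\kappa_F(\alpha)\leq n-k$ for almost all $\alpha$. Our main result is that this bound is always attained.

\begin{thm}\label{t:main}
Let $F$ be nonsingular and indefinite, let $n>k$, and let $\xi\in\R$. Then $\kappa_F(\alpha)=n-k$ for almost all $\alpha$. More precisely:
\begin{enumerate}
\item Let $\eps>0$. For almost all $\alpha$ and all $T\geq T_0(\alpha)$ there is $x\in\Z^n+\alpha$ with $|x|\leq T$ and
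$$|F(x)-\xi|<T^{k-n}(\log T)^{1+\eps}.$$
\item Let $0<\kappa<n-k$. The set of $\alpha$ for which \eqref{e:system} has no solution for arbitrarily large $T$ has Hausdorff dimension at most
$$n-\frac{n-k-\kappa}{k-1+\kappa}.$$
\end{enumerate}
\end{thm}

\begin{rem}
Optimal exponents were known when the form varies as well, through a generic linear change of variables; see Athreya and Margulis \cite{AM}, Kelmer and Yu \cite{KY}, and Kleinbock and Skenderi \cite{KS}. Those proofs average over a space of lattices, and give no information on a prescribed $F$.
\end{rem}

\subsection{Mean square theorem}
The plan of the proof comes from Ghosh and Kelmer \cite{GK}. They observed that an effective mean ergodic theorem bounds the measure of the set of points whose orbit misses a target. If the $L^2$ estimate has square root quality, this measure is essentially the reciprocal of the expected number of hits. Summing over dyadic scales then shows that a typical orbit hits the targets at all large times, with the best possible exponent.

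In our setting there is in general no group action to supply the estimate, so we prove it directly. Let
$$\Omega=\{y\in\R^n\setminus\{0\}:\det F''(y)\neq0\},$$
where $F''$ is the Hessian matrix. Fix a real function $w\in C_c^\infty(\Omega)$ and a real Schwartz function $\chi$ on $\R$. For $T\geq1$, $0<\tau\leq1$ and $\xi\in\R$, put
\begin{equation}\label{e:f}
\delta=\tau T^{k-1},\qquad f(x)=w\Big(\frac xT\Big)\chi\Big(\frac{F(x)-\xi}{\delta}\Big),\qquad N_f(\alpha)=\sum_{x\in\Z^n+\alpha}f(x).
\end{equation}
Thus $N_f$ counts points in a shell of thickness $\tau$ around a level set of $F$. The volume of the shell is measured by
$$V=\tau T^{n-1}=\delta T^{n-k}.$$

\begin{thm}\label{t:MS}
For any form $F$ and any $0<\eps<1$,
$$\int_{\T^n}\Big|N_f-\int_{\R^n}f\Big|^2d\mu\ll V+V^2\,T^{2-n}\tau^{-\eps}.$$
The implied constant depends only on $F,w,\chi$ and $\eps$.
\end{thm}

The use of Parseval's identity in the shift goes back to Kendall \cite{Ke}, who treated ovals. The difficulty here is that the shell follows a cone, so its Fourier transform is large along the dual cone. We control the integer points near the dual cone with the theorems of Vaughan and Velani \cite{VV} and Huang \cite{Hu} on rational points near hypersurfaces.

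\subsection{Logarithm laws}
The estimate behind Theorem \ref{t:MS} also shows that different dyadic scales are nearly uncorrelated. This gives a zero-one law, in which no relation between $n$ and $k$ is needed.

\begin{thm}\label{t:zeroone}
Let $F$ be nonsingular and indefinite and let $\xi\in\R$. Let $\psi:[1,\infty)\to(0,\infty)$ be such that $t^{-k}\psi(t)$ is non-increasing. For almost all $\alpha$, the number of $x\in \Z^n+\alpha$ with $|x|\geq1$ and
\begin{equation}\label{e:psi}
|F(x)-\xi|<\psi(|x|)
\end{equation}
is finite or infinite according as $\int_1^\infty\psi(t)t^{n-k-1}dt$ converges or diverges.
\end{thm}

Taking $\psi$ constant and $\xi$ rational, and then $\psi(t)=(\log(1+t))^{-a}$, we get the following.

\begin{cor}\label{c:log}
Let $F$ be nonsingular and indefinite. For almost all $\alpha$, the set $F(\Z^n+\alpha)$ is dense in $\R$ if and only if $n\geq k$. If $n=k$, then for every $\xi$ and almost all $\alpha$,
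$$\limsup_{x\in\Z^n+\alpha,\ |x|\to\infty}\frac{-\log|F(x)-\xi|}{\log\log|x|}=1.$$
\end{cor}

For example, sums of three shifted cubes are dense in $\R$ for almost all shifts. Chow \cite{C1} proved density for six shifted cubes, assuming only that one shift is irrational.

\subsection{Diophantine approximation}
The inhomogeneous Oppenheim conjecture concerns the values $Q(v+\alpha)$, $v\in\Z^n$, of an indefinite quadratic form. Margulis and Mohammadi \cite{MM} studied their density and distribution, without rates. Ghosh, Kelmer and Yu gave effective results for generic forms with a fixed shift in \cite{GKY1}, and for a fixed form with generic shifts in \cite{GKY2}. See also \cite{GKu} for diagonal forms with a generic coefficient.

The paper \cite{GKY2} is the closest to ours. For rational $Q$, it applies the method of \cite{GK} to an action of the orthogonal group of $Q$, and solves \eqref{e:system} for $\kappa<\kappa_0$. The exponent $\kappa_0$ depends on the signature through a spectral gap. It equals the expected value $n-2$ for ternary forms, but is smaller in general. The case $k=2$ of Theorem \ref{t:main} settles the problem, for irrational forms as well as rational ones.

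\begin{cor}
Let $Q$ be any nondegenerate indefinite real quadratic form in $n\geq3$ variables, and let $\xi\in\R$ and $\kappa<n-2$. For almost all $\alpha$ and all sufficiently large $T$ there is $v\in\Z^n$ with $|v|\leq T$ and $|Q(v+\alpha)-\xi|<T^{-\kappa}$. The exponent $n-2$ cannot be increased.
\end{cor}

Our second application is to Waring's problem with shifts, introduced by Chow \cite{C1,C2}. Here one asks that \emph{every} large real number be close to a sum of $n$ shifted $k$th powers. If one shift is irrational, a number of variables of order $k\log k$ suffices \cite{C2}, and the asymptotic formula is known with about $k^2$ variables \cite{Bi}. For generic shifts, square root cancellation in the exponential sums gives $2k+1$ variables, as it does for generic coefficients in the work of Br\"udern and Dietmann \cite{BD}. By estimating the set of missing shifts with a higher moment, we can go below this.

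\begin{thm}\label{t:Waring}
Let $k\geq2$ and $n>k+5\sqrt k$. For almost all $\alpha\in\R^n$ the following holds. For every $\eta>0$ and every real $\xi\geq\xi_0(\alpha,\eta)$ there is $x\in\Z^n+\alpha$ with positive coordinates and
$$|x_1^k+\dots+x_n^k-\xi|<\eta.$$
\end{thm}

\begin{rem}
Only $O(X^{n/k})$ such sums are smaller than $X$, so the conclusion fails for every $\alpha$ when $n\leq k$. The least admissible number of variables is therefore asymptotic to $k$. We do not know whether $k+1$ variables suffice.
\end{rem}

\section{Proofs}
We first deduce Theorem \ref{t:main} from Theorem \ref{t:MS}, and then prove the remaining statements in order. We often use Euler's identities
$$y\cdot\nabla F(y)=kF(y),\qquad F''(y)y=(k-1)\nabla F(y).$$
The second one shows that $\nabla F\neq0$ on $\Omega$.

\subsection{Shrinking targets}
We begin by checking that Theorem \ref{t:MS} applies near some real zero of $F$.

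\begin{lem}\label{l:zero}
A nonsingular indefinite form has a zero in $\Omega$.
\end{lem}
\begin{proof}
Let $Y\subset\C^n$ be the zero set of $F$. It is irreducible, since two nonconstant factors of $F$ would have a common nonzero root, at which $\nabla F$ would vanish. As $Y$ has a smooth real point, its real points are Zariski dense. So it is enough to show that $\det F''$ does not vanish identically on $Y$.

The components of $\nabla F$ are forms with no common nonzero root, so $\nabla F:\C^n\to\C^n$ is a finite map. Hence its differential $F''(y)$ is injective on $T_yY$ for generic $y\in Y$. If $F''(y)z=0$ at such a point, then $(k-1)\nabla F(y)\cdot z=y\cdot F''(y)z=0$. Thus $z\in T_yY$, and so $z=0$.
\end{proof}

Suppose that $w\in C_c^\infty(\R^n)$ and that $\nabla F\neq 0$ on its support. The image of the measure $w(y)dy$ under $F$ then has a density $\sigma_w\in C_c^\infty(\R)$. If $w\geq0$, then $\sigma_w(F(y))>0$ whenever $w(y)>0$. For $f$ as in \eqref{e:f}, a change of variables gives
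\begin{equation}\label{e:mean}
\int_{\R^n}f=V\int_\R\chi(u)\,\sigma_w\Big(\frac{\xi}{T^k}+\frac{u\tau}{T}\Big)du
=V\Big(\sigma_w\Big(\frac{\xi}{T^k}\Big)\int_\R\chi+O(T^{-1})\Big).
\end{equation}

\begin{lem}\label{l:BC}
The convergence case of Theorem \ref{t:zeroone} holds. In particular, if $n>k$ then $\kappa_F(\alpha)\leq n-k$ for almost all $\alpha$.
\end{lem}
\begin{proof}
Take $w\geq0$ supported away from the origin, with $w(y)\geq1$ for $1\leq|y|\leq2$. Since $\sigma_w$ is bounded, the set
$$\{x:\ T\leq|x|\leq 2T,\ |F(x)-\xi|<\delta\}$$
has volume $O(\delta T^{n-k})$ for all $\delta>0$. On this range $\psi(|x|)\leq2^k\psi(T)$. So the mean number of solutions of \eqref{e:psi} is $O(\sum_j\psi(2^j)2^{j(n-k)})$. By monotonicity, this sum and the integral in Theorem \ref{t:zeroone} converge or diverge together. This proves the first claim.

Now let $\kappa>n-k$ and $\psi(t)=t^{-\kappa}$. For almost all $\alpha$, the solutions of \eqref{e:system}, for all $T\geq 1$ together, lie in a finite set. Also $F(x)\neq\xi$ on $\Z^n+\alpha$ for almost all $\alpha$. Hence \eqref{e:system} has no solution for large $T$.
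\end{proof}

Let $F$ be nonsingular and indefinite. By Lemma \ref{l:zero} and homogeneity, we can fix $w\geq0$ that is supported in $\Omega\cap\{\frac14<|y|<\frac12\}$ and is positive at some zero of $F$. We also fix a nonzero $\chi\geq0$ in $C_c^\infty((-1,1))$. By \eqref{e:mean}, for fixed $\xi$ and all large $T$,
\begin{equation}\label{e:meanV}
\int_{\R^n}f\asymp V\qquad\text{uniformly for }0<\tau\leq1.
\end{equation}
Let $\cC(T,\delta)$ be the set of $\alpha\in\T^n$ for which no $x\in\Z^n+\alpha$ satisfies both $|x|<T/2$ and $|F(x)-\xi|<\delta$. The function $N_f$ vanishes on this set. So Theorem \ref{t:MS} and \eqref{e:meanV} give, for large $T$,
\begin{equation}\label{e:missing}
\mu(\cC(T,\delta))\ll_\eps V^{-1}+T^{2-n}\tau^{-\eps}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
In view of Lemma \ref{l:BC}, it suffices to prove (1) and (2).

(1) Put $\delta_j=c\,2^{j(k-n)}j^{1+\eps}$. We take $c>0$ so small that $\delta_j\leq T^{k-n}(\log T)^{1+\eps}$ whenever $2^j\leq T<2^{j+1}$. The corresponding parameters at scale $2^j$ are
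$$V_j=cj^{1+\eps},\qquad \tau_j=V_j2^{-j(n-1)}.$$
Applying \eqref{e:missing} with exponent $\frac1{2n}$, we get $\mu(\cC(2^j,\delta_j))\ll j^{-1-\eps}+2^{-j/2}$ for large $j$. This is summable, so almost every $\alpha$ lies in only finitely many of these sets. A solution at scale $2^j$ serves for all $T\in[2^j,2^{j+1})$.

(2) Put $\delta_j=\frac12 2^{-(j+1)\kappa}$ and $\tau_j=\delta_j2^{j(1-k)}$. Let $E_j\subset\T^n$ be the set of $\alpha$ for which \eqref{e:system} has no solution for some $T\in[2^j,2^{j+1})$. We must bound the dimension of $\limsup E_j$.

On the ball of radius $2^j$ we have $|\nabla F|\ll2^{j(k-1)}$. Hence, for a small constant $c>0$, moving $x$ by at most $c\tau_j$ changes $F(x)$ by less than $\delta_j$. It follows that the $c\tau_j$-neighbourhood of $E_j$ is contained in $\cC(2^j,\delta_j)$.

Since $n-k-\kappa<n-2$, \eqref{e:missing} shows that this neighbourhood has measure $O(2^{-j(n-k-\kappa)})$. So $E_j$ is covered by $O(\tau_j^{-n}2^{-j(n-k-\kappa)})$ balls of radius $O(\tau_j)$. As $\tau_j\asymp2^{-j(k-1+\kappa)}$, the series
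$$\sum_j\tau_j^{s-n}2^{-j(n-k-\kappa)}$$
converges when $(n-s)(k-1+\kappa)<n-k-\kappa$. For each such $s$, the $s$-dimensional Hausdorff measure of $\limsup E_j$ is zero.
\end{proof}

\subsection{Mean square theorem}
Write $\hat f(m)=\int f(x)e(-m\cdot x)dx$. By Parseval's identity, the left side in Theorem \ref{t:MS} is $\sum_{m\in\Z^n\setminus\{0\}}|\hat f(m)|^2$. So the theorem follows by summing the next bound over $M=1,2,4,\dots$.

\begin{prop}\label{p:shell}
In the setting of Theorem \ref{t:MS}, for every $M\geq1$,
$$\sum_{\substack{m\in\Z^n\\ M\leq|m|<2M}}|\hat f(m)|^2\ll\frac{\tau^2\,(T^{n-1}M+T^nM^\eps)}{(1+\tau M)^4}.$$
\end{prop}

We use van der Corput's lemma in the following form \cite[Ch.~VIII]{St}. Let $P$ be a real function with $|P^{(r)}|\geq\lambda>0$ on an interval $I$, and with $P'$ monotone if $r=1$. Then
\begin{equation}\label{e:vdC}
\Big|\int_I\beta(s)e(P(s))ds\Big|\ll_r\lambda^{-1/r}\Big(\sup_I|\beta|+\int_I|\beta'|\Big).
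\end{equation}
We also use the following counting theorem, in which $\|\cdot\|$ is the distance to the nearest integer. It is due to Vaughan and Velani \cite{VV} for $d=1$, refining work of Huxley \cite{Hux}, and to Huang \cite{Hu} for $d\geq2$.

\begin{thm}[\cite{VV,Hu}]\label{t:near}
Let $\varphi$ be a smooth real function near $u_0\in\R^d$ with $\det\varphi''(u_0)\neq0$. There is a ball $U$ centred at $u_0$ such that, for $\eps>0$, $H\geq1$ and $0<\Delta<\frac12$,
$$\#\{(q,a)\in\N\times\Z^d:\ q\leq H,\ a/q\in U,\ \|q\varphi(a/q)\|<\Delta\}\ll_\eps\Delta H^{d+1}+H^{d+\eps}.$$
\end{thm}

We apply it to the cone dual to $\{F=0\}$.

\begin{lem}\label{l:dual}
Every $y_0\in\Omega$ is the centre of an open ball $B\subset\Omega$ with the following properties.
\begin{enumerate}
\item The map $\nabla F$ is a diffeomorphism from the cone $\R_{>0}B$ onto an open cone $B^*$. The function $G=F\circ(\nabla F)^{-1}$ on $B^*$ is homogeneous of degree $\frac k{k-1}$.
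\item For all $M\geq1$ and $\Delta>0$,
\begin{multline*}
\#\{m\in\Z^n\cap B^*:\ M\leq|m|<2M,\ |m|\,|G(m/|m|)|\leq\Delta\}\\
\ll_\eps\Delta M^{n-1}+M^{n-2+\eps}.
\end{multline*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_0\subset\Omega$ be a ball around $y_0$ on which $\nabla F$ is injective, and let $B$ be a much smaller one. Suppose $\nabla F(ry)=\nabla F(y')$ with $y,y'\in B$ and $r>0$. Then $r^{k-1}=|\nabla F(y')|/|\nabla F(y)|$ is close to $1$, so $ry\in B_0$ and $ry=y'$. Together with the homogeneity of $F$, this proves (1).

If $F(y_0)\neq0$, we shrink $B$ so that $|G|\gg1$ on the unit vectors of $B^*$. The set in (2) is then empty unless $\Delta\gg M$, and in that case the trivial bound $O(M^n)$ suffices.

Assume now that $F(y_0)=0$. For $z=\nabla F(y)$ we have $(k-1)G(z)=z\cdot y-F(y)$. Differentiating gives
$$(k-1)\nabla G(z)=y,\qquad (k-1)G''(z)=F''(y)^{-1}.$$
Let $z_0=\nabla F(y_0)$. The vectors $z_0$ and $\nabla G(z_0)$ are nonzero and orthogonal. After permuting coordinates and changing a sign, we may therefore assume that the first coordinate of $z_0$ is positive and that $\partial_nG(z_0)\neq0$. Let $z_1=(1,u_0,t_0)$, with $u_0\in\R^{n-2}$, be the point on the ray through $z_0$ with first coordinate $1$. By the implicit function theorem there is a smooth function $\varphi$ near $u_0$ such that, near $z_1$,
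$$|G(1,u,t)|\asymp|t-\varphi(u)|.$$

We claim that $\det\varphi''(u_0)\neq0$. Differentiate $G(1,u,\varphi(u))=0$ twice. This shows that $\varphi''(u_0)$ is a nonzero multiple of the restriction of $G''(z_1)$ to
$$W=\{(0,h,\nabla\varphi(u_0)\cdot h):h\in\R^{n-2}\}.$$
The space $W$ is a complement of $\R z_1$ in the hyperplane $\nabla G(z_1)^\perp$. By Euler's identity, $G''(z_1)z_1$ is a nonzero multiple of $\nabla G(z_1)$. So this hyperplane is the orthogonal complement of $z_1$ for the nondegenerate form $G''(z_1)$. The radical of the form on the hyperplane is thus $\R z_1$, and the claim follows.

Let $U$ be given by Theorem \ref{t:near} with $d=n-2$, and shrink $B$ once more. Every $m$ counted in (2) can then be written as $(q,a,b)$ with
$$0<q\ll M,\qquad a/q\in U,\qquad |b-q\varphi(a/q)|<C\Delta,$$
where $C$ is a constant. If $C\Delta<\frac12$ we apply Theorem \ref{t:near}. Otherwise there are $O(M^{n-1})$ choices of $(q,a)$, each with $O(\Delta)$ choices of $b$.
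\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shell}]
By a partition of unity we may assume that $w$ is supported in a ball $B$ as in Lemma \ref{l:dual}. For $M\leq|m|<2M$ put
$$L=T|m|,\qquad\theta=m/|m|,\qquad\zeta=\xi T^{-k}.$$
Substitute $x=Ty$ and apply Fourier inversion to $\chi$. This gives $\hat f(m)=f_+(m)+\overline{f_+(-m)}$, where
\begin{align*}
f_+(m)&=\tau T^n|m|\int_0^\infty\hat\chi(\tau|m|s)\,e(-L\zeta s)\,J(s)\,ds,\\
J(s)&=\int_{\R^n} w(y)\,e\big(L(sF(y)-\theta\cdot y)\big)dy.
\end{align*}
It is enough to prove the bound for $f_+$.

Let $A=n+3$ and let $C$ be a large constant. If $s\notin[C^{-1},C]$, then $|s\nabla F-\theta|\gg1+s$ on the support of $w$. Integration by parts then gives $J(s)\ll(L(1+s))^{-A}$.

For $s\in[C^{-1},C]$, write the phase as $Ls(F(y)-z\cdot y)$ with $z=\theta/s$. It has at most one critical point in $B$, namely the solution of $\nabla F(y)=z$. This point is nondegenerate, and there $F(y)-z\cdot y=-(k-1)G(z)$. The stationary phase expansion with parameters \cite[Theorems 7.7.1, 7.7.5 and 7.7.6]{Ho} gives, uniformly in $s$ and $\theta$,
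$$J(s)=e\big(-(k-1)Ls\,G(z)\big)\sum_{j<A}(Ls)^{-n/2-j}a_j(z)+O(L^{-A}).$$
Here the $a_j$ are fixed smooth functions supported in the compact set $\nabla F(\operatorname{supp}w)\subset B^*$, and the main term is read as zero outside that set. We take $C$ so large that $a_j(\theta/s)=0$ for $s\notin(C^{-1},C)$. Using the homogeneity of $G$, we obtain
\begin{equation}\label{e:fplus}
f_+(m)=\tau T^n|m|\Big(\sum_{j<A}L^{-n/2-j}K_j(m)+O(L^{-A})\Big),
\end{equation}
where $K_j(m)=0$ for $m\notin B^*$, and otherwise
\begin{gather*}
K_j(m)=\int_{1/C}^C\beta_j(s)e(-L\Phi(s))ds,\\
\beta_j(s)=\hat\chi(\tau|m|s)s^{-n/2-j}a_j(\theta/s),\qquad
\Phi(s)=\zeta s+(k-1)s^{-\frac1{k-1}}G(\theta).
\end{gather*}
The error term in \eqref{e:fplus} contributes $O(\tau^2M^{-4})$ to the sum of squares. This is acceptable because $\tau\leq1$.

Since $\hat\chi$ is a Schwartz function, both $\beta_j$ and $\beta_j'$ are $O((1+\tau M)^{-2})$. Put
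$$g(m)=L|G(\theta)|,\qquad Z=TM|\zeta|.$$
We have $\Phi'(s)=\zeta-s^{-k/(k-1)}G(\theta)$. So $\Phi'$ is monotone and $|L\Phi''|\asymp g(m)$. Moreover, there is a constant $C_1>1$ such that $|L\Phi'|\gg g(m)$ unless $Z/C_1\leq g(m)\leq C_1Z$. We apply \eqref{e:vdC} with $r=2$ in that range and with $r=1$ outside it, using the trivial bound when $g(m)\leq1$. This yields
\begin{equation}\label{e:K}
(1+\tau M)^4|K_j(m)|^2\ll\frac1{(1+g(m))^2}+\frac{\mathbf 1_{\{g(m)\leq C_1Z\}}}{1+Z}.
\end{equation}

Let $\nu(R)$ be the number of $m\in\Z^n\cap B^*$ with $M\leq|m|<2M$ and $g(m)\leq R$. Lemma \ref{l:dual} with $\Delta=R/T$ gives
$$\nu(R)\ll RM^{n-1}/T+M^{n-2+\eps}.$$
Hence the sum over $m$ of the right side of \eqref{e:K} is
$$\ll\sum_{i\geq0}4^{-i}\nu(2^i)+\frac{\nu(C_1(1+Z))}{1+Z}\ll\frac{M^{n-1}}T+M^{n-2+\eps}.$$
Finally, $(\tau T^n|m|L^{-n/2})^2\asymp\tau^2T^nM^{2-n}$. Multiplying the last two estimates proves the proposition.
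\end{proof}

\subsection{Logarithm laws}
The convergence case of Theorem \ref{t:zeroone} is Lemma \ref{l:BC}, so only the divergence case remains.

\begin{proof}[Proof of Theorem \ref{t:zeroone}]
Take $w$ and $\chi$ as in \eqref{e:meanV}. For $j\geq j_0$, with $j_0$ large, let $f_j$ be the function \eqref{e:f} with parameters
$$T_j=2^j,\qquad\delta_j=\min\big(4^{-k}\psi(T_j),\,T_j^{k-n}\big).$$
Then $V_j\leq1$, $\tau_j=V_jT_j^{1-n}\leq1$ and $\sum_jV_j=\infty$. The $f_j$ are uniformly bounded and have disjoint supports. If $f_j(x)\neq0$ then $T_j/4<|x|<T_j/2$, so $\psi(|x|)\geq4^{-k}\psi(T_j)$ and $x$ solves \eqref{e:psi}. It is therefore enough to show that $\sum_jN_{f_j}=\infty$ almost everywhere.

Let $S_J=\sum_{j_0\leq j\leq J}N_{f_j}$, and let $M$ run over the powers of $2$. Parseval's identity, the triangle inequality in $\ell^2$, and Proposition \ref{p:shell} with $\eps=\frac14$ give
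$$\int_{\T^n}\Big|S_J-\int S_J\,d\mu\Big|^2d\mu\ll\sum_M\Big(\sum_ju_j(M)\Big)^2+\sum_M\Big(\sum_jv_j(M)\Big)^2,$$
where
$$u_j(M)=\frac{\tau_jT_j^{(n-1)/2}M^{1/2}}{(1+\tau_jM)^2},\qquad v_j(M)=\frac{\tau_jT_j^{n/2}M^{1/8}}{(1+\tau_jM)^2}.$$

Since $\tau_j\leq T_j^{1-n}$ and $n\geq3$, we have $\sum_Mv_j(M)^2\ll\tau_j^{7/4}T_j^n\leq T_j^{-1/2}$. By the triangle inequality again, the second sum is $O(1)$. For the first sum, let $i\leq j$. From $\sum_MM(1+\tau_iM)^{-2}\ll\tau_i^{-1}$ we get
$$\sum_Mu_i(M)u_j(M)\ll\tau_j(T_iT_j)^{(n-1)/2}=V_j\,2^{-(j-i)(n-1)/2}.$$

Thus $S_J$ has variance $O(1+\sum_{j\leq J}V_j)$. By \eqref{e:meanV} its mean is $\asymp\sum_{j\leq J}V_j$, which tends to infinity. Chebyshev's inequality shows that $S_J\to\infty$ in measure. Since $S_J$ increases with $J$, the same holds almost everywhere.
\end{proof}

\subsection{Diophantine approximation}
It remains to prove Theorem \ref{t:Waring}. Let $F(x)=x_1^k+\dots+x_n^k$. Fix $\omega\geq0$ in $C_c^\infty((0,\infty))$ that is positive on $[n^{-1/k},2n^{-1/k}]$, and put $w(y)=\prod_i\omega(y_i)$. Then $\sigma_w>0$ on $[1,2^k]$. For $T\geq1$ define
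$$S(t,a)=\sum_{x\in\Z+a}\omega(x/T)\,e(tx^k).$$

There are about $T^k$ targets of size $T^k$, so each of them must be missed with probability somewhat smaller than $T^{-k}$. To achieve this we need the correlations
$$R(t_1,\dots,t_p)=\int_0^1\prod_{j=1}^pS(t_j,a)\,da.$$

\begin{lem}\label{l:moment}
Let $p\leq k$ be a positive integer with $p^2<4n$. Let $\ell\geq p(p+1)$ and $C\geq1$, and put $\mathfrak m=\{t\in\R:\ T^{\ell-k}<|t|\leq C\}$. Then
$$\int_{\mathfrak m^p}|R(t)|^ndt\ll T^{(n-k)p/2+p^2/4},$$
provided $n\geq k$.
\end{lem}
\begin{proof}
Unfolding the integral over $a$ gives
\begin{equation}\label{e:unfold}
R(t)=\sum_{\substack{h\in\Z^p\\h_1=0}}\int_\R\prod_j\omega\Big(\frac{x+h_j}T\Big)\,e\Big(\sum_jt_j(x+h_j)^k\Big)dx.
\end{equation}
Each $h$ determines a partition $\pi$ of $\{1,\dots,p\}$, in which $i$ and $j$ lie in the same block when $h_i=h_j$. Suppose that $\pi$ has $b$ blocks. Then $O(T^{b-1})$ vectors $h$ with this partition contribute to \eqref{e:unfold}. Let $s_1,\dots,s_b$ be the sums of the $t_j$ over the blocks, let $h_1',\dots,h_b'$ be the corresponding distinct values of the $h_j$, and put
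$$\Lambda_\pi(t)=T^k\max_i|s_i|.$$

Substitute $x=Ty$ and write $u_i=y+h_i'/T$. The phase becomes the polynomial $P(y)=T^k\sum_is_iu_i^k$. We may restrict $y$ to the interval on which all the $u_i$ lie in the convex hull of $\operatorname{supp}\omega$. For $1\leq r\leq b$,
$$P^{(r)}(y)=\frac{k!}{(k-r)!}\sum_{i=1}^b\big(T^ks_iu_i^{k-1}\big)\,u_i^{-(r-1)}.$$
This is a Vandermonde system whose nodes $1/u_i$ are bounded and are separated by $\gg1/T$. By Lagrange interpolation, the entries of its inverse are $O(T^{b-1})$. Hence, at every point of the interval,
$$\max_{1\leq r\leq b}|P^{(r)}(y)|\gg\Lambda_\pi T^{1-b}.$$
Since $\deg P\leq k$, the interval splits into $O(1)$ pieces on each of which $P'$ is monotone and the maximum is attained by a single $r$. By \eqref{e:vdC} and the trivial bound, the integral in \eqref{e:unfold} is $O(T\min(1,T\Lambda_\pi^{-1/b}))$. Therefore
\begin{equation}\label{e:R}
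|R(t)|\ll\sum_\pi T^{b}\min\big(1,\,T\Lambda_\pi(t)^{-1/b}\big).
\end{equation}
We integrate the $n$th power of each term separately.

If $\pi$ has a block with one element, then $\Lambda_\pi\geq T^\ell$ on $\mathfrak m^p$. The corresponding term of \eqref{e:R} is at most $T^{p+1-\ell/p}\leq1$, so it contributes $O(1)$.

Otherwise $b\leq p/2$. The $s_i$ are linearly independent linear forms in $t$, so the set of $t\in[-C,C]^p$ with $\Lambda_\pi(t)\leq\Lambda$ has measure $O((\Lambda T^{-k})^b)$. Decompose dyadically, starting from $\Lambda=T^b$. The contribution of $\pi$ is then
$$\ll T^{nb}\sum_{i\geq0}2^{-in/b}\big(2^iT^{b-k}\big)^b\ll T^{(n-k)b+b^2},$$
where the series converges because $b^2<n$. As $b\leq p/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Waring}]
It suffices to treat a fixed $\eta>0$. We use the Davenport--Heilbronn method. Choose a real Schwartz function $\chi$ such that $\int\chi>0$, $\chi(u)\leq0$ for $|u|\geq\eta/2$, and $\hat\chi$ is supported in some interval $[-C,C]$ with $C\geq1$. For instance, take
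$$\chi(u)=(\eta^2/4-u^2)\,\phi(Ku)^2,$$
where $\phi\neq0$ is a real Schwartz function with compactly supported Fourier transform and $K$ is large.

Let $T$ run over the powers of $2$, and let $\Xi_T=[T^k,(2T)^k]\cap\frac\eta2\Z$. Put
$$N(\xi,\alpha)=\sum_{x\in\Z^n+\alpha}w(x/T)\chi(F(x)-\xi)=\int_\R\hat\chi(t)e(-t\xi)\prod_{i=1}^nS(t,\alpha_i)\,dt.$$
If $N(\xi,\alpha)>0$, then some $x\in\Z^n+\alpha$ with positive coordinates has $|F(x)-\xi|<\eta/2$. Every large real number is within $\eta/2$ of a point of some $\Xi_T$. So we must show that, for almost all $\alpha$ and all large $T$, we have $N(\xi,\alpha)>0$ for all $\xi\in\Xi_T$.

Let $\ell=\frac n2-\frac14$ and let $c>0$ be small. Write $N=N_1+N_2+N_3$, according to the ranges
$$|t|\leq cT^{1-k},\qquad cT^{1-k}<|t|\leq T^{\ell-k},\qquad |t|>T^{\ell-k}.$$
By Poisson summation,
$$S(t,a)=\sum_{m\in\Z}I(t,m)e(ma),\qquad I(t,m)=\int_\R\omega(x/T)e(tx^k-mx)dx.$$

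\emph{The first range.} Here the derivative of $tx^k$ has absolute value at most $\frac12$ on the support of $\omega(x/T)$. Integration by parts gives $S(t,a)=I(t,0)+O_A(T^{-A})$ for every $A$. Also $I(t,0)\ll_AT(1+T^k|t|)^{-A}$ for all $t$. We may therefore replace each $S(t,\alpha_i)$ by $I(t,0)$ and extend the integral to $\R$, with error $O(T^{-1})$. By \eqref{e:mean} with $\delta=1$,
$$N_1=\int_{\R^n}w(x/T)\chi(F(x)-\xi)dx+O(T^{-1})\gg T^{n-k}$$
for large $T$, uniformly in $\xi\in\Xi_T$ and in $\alpha$.

\emph{The second range.} Put $\lambda=T^k|t|$, so that $\lambda\geq cT$. By \eqref{e:vdC} with $r=2$, we have $I(t,m)\ll T\lambda^{-1/2}$ for all $m$. By \eqref{e:vdC} with $r=1$, we have $I(t,m)\ll|m|^{-1}$ once $|m|$ exceeds a constant multiple of $\lambda/T$. Parseval's identity then gives $\int_0^1|S(t,a)|^2da\ll T$. The coordinates of $\alpha$ are independent, so
$$\int_{\T^n}\sup_\xi|N_2(\xi,\alpha)|\,d\mu\ll T^{\ell-k}\,T^{n/2}=T^{n-k-1/4}.$$
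By Markov's inequality and the Borel--Cantelli lemma, for almost all $\alpha$ we have $\sup_\xi|N_2|\leq T^{n-k-1/8}$ for all large $T$.

\emph{The third range.} If $n>2k$, then $T^{\ell-k}>C$ for large $T$, so $N_3=0$ and we are done. Assume that $n\leq2k$, which forces $k>25$. The interval $[0.45\sqrt k,\ 0.7\sqrt k+1]$ then has length greater than $2$, so it contains an even integer $p$. Note that $p\leq0.9\sqrt k$. We have
$$2p(p+1)\leq0.98k+4.2\sqrt k+4\leq k+5\sqrt k<n.$$
Since $2p(p+1)$ and $n$ are integers, it follows that $p(p+1)\leq\ell$. Thus Lemma \ref{l:moment} applies. Moreover,
$$\gamma:=\frac{(n-k)p}2-\frac{p^2}4-k\geq0.45\sqrt k\,\big(2.5\sqrt k-0.225\sqrt k\big)-k>0.$$

The function $N_3$ is real. Expand its $p$th power and integrate over each coordinate of $\alpha$. Each coordinate contributes a factor $R(t)$, so by Lemma \ref{l:moment},
$$\int_{\T^n}N_3(\xi,\alpha)^pd\mu\ll\int_{\mathfrak m^p}|R(t)|^ndt\ll T^{(n-k)p-k-\gamma},$$
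uniformly in $\xi$. Hence the set of $\alpha$ with $|N_3(\xi,\alpha)|>T^{n-k-\gamma/(2p)}$ has measure $O(T^{-k-\gamma/2})$. The union of these sets over the $O(T^k)$ points $\xi\in\Xi_T$ has measure $O(T^{-\gamma/2})$, which is summable over the powers of $2$.

We conclude that, for almost all $\alpha$, both $N_2$ and $N_3$ are $o(T^{n-k})$ uniformly on $\Xi_T$. Since $N_1\gg T^{n-k}$, this gives $N(\xi,\alpha)>0$ on $\Xi_T$ for all large $T$.
\end{proof}

\end{document}
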